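\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={425pt,650pt},centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}

\begin{document}

\title[A short proof of the optimal homogenization rate]
{A short proof of the optimal rate in periodic homogenization of viscous Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Qian, Sprekeler, Tran, and Yu showed that the equation
$u^\ep_t+H(\frac{x}{\ep},Du^\ep)=\ep\Delta u^\ep$, with a periodic and possibly nonconvex Hamiltonian and a bounded Lipschitz initial datum, homogenizes with an error of at most $C(1+T)\sqrt{\ep}$ up to time $T$. We give a short proof of their theorem under the same assumptions. One explicit inf-convolution turns the effective solution into a supersolution of the oscillatory equation, and the estimate follows by comparison. The argument also improves the bound to $C\sqrt{\ep T}$ for all $\ep,T>0$.
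\end{abstract}

\maketitle

\section{Introduction}

\subsection{Settings}
Given $\ep>0$, consider the Cauchy problem
\begin{equation}\label{eq:C-ep}
\begin{cases}
u_t^\ep+H\left(\frac{x}{\ep},Du^\ep\right)=\ep\Delta u^\ep \qquad &\text{in } \R^n\times(0,\infty),\\
u^\ep(x,0)=g(x) &\text{on } \R^n.
\end{cases}
\end{equation}
We write $\T^n=\R^n/\Z^n$ and work under the hypotheses of \cite{QSTY}:
\begin{itemize}
\item[(A1)] $H=H(y,p)$ is locally Lipschitz on $\R^n\times\R^n$ and $\Z^n$-periodic in $y$;
\item[(A2)] $\displaystyle\essinf_{y\in\R^n}\left\{|H(y,p)|^2+(n+1)D_yH(y,p)\cdot p\right\}\to\infty$ as $|p|\to\infty$;
\item[(A3)] $g$ is bounded and Lipschitz on $\R^n$.
\end{itemize}

\begin{defn}[Effective Hamiltonian]
For $p\in\R^n$, we denote by $\ol H(p)$ the only real number for which the cell problem
\begin{equation}\label{eq:cell}
H(y,p+Dv_p)=\ol H(p)+\Delta v_p\qquad\text{in }\T^n
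\end{equation}
admits a continuous viscosity solution $v_p$, called a corrector.
\end{defn}

The qualitative theory \cite{LPV,Ev} identifies the limit of $u^\ep$ as $\ep\to0^+$ with the solution $u$ of
\begin{equation}\label{eq:C}
\begin{cases}
u_t+\ol H(Du)=0\qquad &\text{in }\R^n\times(0,\infty),\\
u(x,0)=g(x) &\text{on }\R^n.
\end{cases}
\end{equation}
As usual, solutions of \eqref{eq:C-ep} and \eqref{eq:C} are continuous viscosity solutions that are bounded on each strip $\R^n\times[0,T]$. Formally,
\begin{equation}\label{eq:expansion}
u^\ep(x,t)\approx u(x,t)+\ep v_{p}\left(\frac x\ep\right)\qquad\text{with } p=Du(x,t).
\end{equation}
Since $Du$ may jump, the right-hand side cannot serve as a barrier for $u^\ep$. The aim of this note is to write down a substitute that can.

\subsection{Main results}
We prove the following form of \cite[Theorem 1.1]{QSTY}.

\begin{thm}\label{thm:main}
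Assume {\rm(A1)--(A3)} and let $R\geq\|Dg\|_{L^\infty(\R^n)}$. Let $u^\ep$ and $u$ solve \eqref{eq:C-ep} and \eqref{eq:C}. There is a constant $C=C(H,n,R)$ such that, for all $\ep,T>0$,
\[
\|u^\ep-u\|_{L^\infty(\R^n\times[0,T])}\leq C\big(\ep+\sqrt{\ep T}\big).
\]
In particular, the error is at most $2C(1+T)\sqrt\ep$ for $\ep\in(0,1)$.
\end{thm}

A few more lines remove the term $\ep$. The result is the same bound as in the classical vanishing viscosity estimate \cite{CL84}, in which $H$ does not depend on $y$.

\begin{cor}\label{cor:sharp}
In the setting of Theorem \ref{thm:main}, there is a constant $C=C(H,n,R)$ such that $\|u^\ep-u\|_{L^\infty(\R^n\times[0,T])}\leq C\sqrt{\ep T}$ for all $\ep,T>0$.
\end{cor}

Capuzzo-Dolcetta and Ishii \cite{CDI} combined Evans' perturbed test functions \cite{Ev} with approximate correctors to obtain the rate $O(\ep^{1/3})$ for first-order equations. Camilli, Cesaroni, and Marchi \cite{CCM} carried this over to viscous equations. Qian, Sprekeler, Tran, and Yu \cite{QSTY} reached $O(\sqrt\ep)$ by using exact correctors, which depend on $p$ in a Lipschitz way, and showed that the exponent is optimal. Faster rates have since been found for particular convex Hamiltonians; see \cite{LTY,CCCPQ} and the references there. Both papers refer to \cite{QSTY} for the general case, and we know of no other proof under (A1)--(A3).

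The proof in \cite{QSTY} maximizes a function of three space and two time variables. There, the point at which $u$ is evaluated also enters the momentum of the corrector. The dependence on the momentum is only Lipschitz, so testing the equation for $u$ takes a second doubling of variables and a passage to the limit. That proof also relies on a uniform Lipschitz bound for $u^\ep$, a modification of $H$ at large momenta, and a mollification of $g$.

We replace all of this by one formula. For $\delta>0$, set
\begin{equation}\label{eq:w}
w(x,t):=\min_{|p|\leq R,\ q\in\R^n}\left\{u\big(x-\delta(p+q),t\big)+\frac\delta2\left(|p|^2+|q|^2\right)+\ep v_p\left(\frac x\ep\right)\right\}.
\end{equation}
This function is within $O(\delta+\ep)$ of $u$, and it is a supersolution of \eqref{eq:C-ep} up to an error $O(\ep/\delta)$. The reason is that the two momenta have separate roles. We keep $p$ frozen whenever we differentiate, so the corrector is just a $C^2$ function of $x$. Varying $q$ shows that $q$ is a subgradient of $u$, and bounds the Laplacian. Replacing both momenta by their average shows that $p=q+O(\ep/\delta)$, which is the rigorous form of the relation $p=Du$ in \eqref{eq:expansion}. No estimate on the derivatives of $u^\ep$ is needed.

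Several ingredients come from earlier work. The use of Lipschitz correctors, and of an extra variable that decouples their momentum, is taken from \cite{QSTY}, which credits \cite[Theorem 4.40]{Tran} for its approach. Indeed, for $\delta=\sqrt\ep$, our $p$ and $q$ correspond to $(z-y)/\delta$ and $(x-z)/\delta$ in \cite[Section 3.1]{QSTY}, with a different quadratic penalty. Without the corrector, \eqref{eq:w} is the usual inf-convolution \cite{LL}, a well-known route to the vanishing viscosity rate. For convex Hamiltonians, barriers obtained by optimizing corrected plane waves over the momentum appear in \cite[Section 3]{CCCPQ}. Our contribution is the barrier \eqref{eq:w} and its verification in Proposition \ref{prop:super}.

\subsection*{Organization of the paper}
Section \ref{sec:settings} lists the standard facts we quote and gives the two properties of correctors that we need. These properties are taken as known in \cite{QSTY}; we prove both, leaving the classical existence statement to Appendix \ref{app}. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, which takes the place of Sections 2 and 3 of \cite{QSTY}. Section \ref{sec:opt} contains the proof of Corollary \ref{cor:sharp} and recalls why the rate is optimal.

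\section{Settings and corrector estimates}\label{sec:settings}

From here on, (A1)--(A3) hold, $R\geq\|Dg\|_{L^\infty(\R^n)}$ is fixed, and $B_\rho$ is the closed ball of radius $\rho$ centered at the origin. We quote three standard facts.

\begin{itemize}
\item[(F1)] \emph{First-order equations} \cite{CL83,CL84}. If $\ol H$ is continuous, then the solution $u$ of \eqref{eq:C} is Lipschitz, and $u(\cdot,t)$ is $R$-Lipschitz for every $t\geq0$.

\item[(F2)] \emph{Comparison} \cite[Proposition 1.4]{Da}. Assume (A1). Let $w_1,w_2$ be bounded and continuous on $\R^n\times[0,T]$, with $w_2$ Lipschitz. Suppose that $w_1$ is a viscosity subsolution and $w_2$ a viscosity supersolution of the equation in \eqref{eq:C-ep} on $\R^n\times(0,T)$. If $w_1\leq w_2$ at $t=0$, then $w_1\leq w_2$ on $\R^n\times[0,T]$.

\item[(F3)] \emph{Harnack's inequality} \cite[Theorems 8.17 and 8.18]{GT}. Let $0\leq h\in C^2(\R^n)$ solve $-\Delta h+b\cdot Dh=f$, where $b$ is measurable and $|b|\leq\Lambda$. Then
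\[
\max_{B_{\sqrt n}}h\leq C(n,\Lambda)\Big(\min_{B_{\sqrt n}}h+\|f\|_{L^\infty(\R^n)}\Big).
\]
\end{itemize}

Assumption (A2) enters only through the next lemma. It is the classical existence result given by Bernstein's method; see Appendix \ref{app} for a proof.

\begin{lem}\label{lem:exist}
There is $r=r(H,n,R)$ such that, for every $p\in B_R$, problem \eqref{eq:cell} has a solution $v_p\in C^2(\T^n)$ with $v_p(0)=0$ and $|p+Dv_p|\leq r$.
\end{lem}

We fix these correctors and note that $|v_p|\leq M:=\sqrt n\,(r+R)$. Let $\Lambda$ be a Lipschitz constant of $H$ on $\T^n\times B_{r+2R}$.

\begin{lem}\label{lem:lip}
There is $L=L(n,\Lambda)$ such that, for all $p,q\in B_R$,
\[
|\ol H(p)-\ol H(q)|\leq\Lambda|p-q|,\qquad \|v_p-v_q\|_{L^\infty(\T^n)}\leq L|p-q|.
\]
\end{lem}

\begin{proof}
Let $h:=v_p-v_q$. We can write $H(y,p+Dv_p)-H(y,q+Dv_q)=b\cdot(p-q+Dh)$, where $b=b(y)$ is measurable, parallel to $p-q+Dh(y)$, and bounded by $\Lambda$. Subtracting the two cell problems gives
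\[
-\Delta h+b\cdot Dh=f:=\ol H(p)-\ol H(q)-b\cdot(p-q).
\]
Hence $f\geq0$ at a maximum point of $h$, and $f\leq0$ at a minimum point. This proves the first bound, and therefore $|f|\leq2\Lambda|p-q|$. Since $B_{\sqrt n}$ contains a period cell, (F3) applied to $h-\min h$ yields $\max h-\min h\leq L|p-q|$. The second bound follows because $h(0)=0$.
\end{proof}

As $R$ can be taken arbitrarily large, $\ol H$ is continuous and (F1) applies.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Part 1: The supersolution}
Fix $\ep,\delta>0$ and define $w$ by \eqref{eq:w}. The minimum is attained, since the expression in braces is continuous in $(p,q)$ and coercive in $q$. This expression is Lipschitz in $(x,t)$ uniformly in $(p,q)$, so $w$ is Lipschitz. Moreover,
\begin{equation}\label{eq:close}
u-R^2\delta-M\ep\leq w\leq u+M\ep.
\end{equation}
For the upper bound, take $p=q=0$. For the lower bound, use (F1) and the inequality $\frac12s^2-Rs\geq-\frac12R^2$ with $s=|p|$ and $s=|q|$.

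\begin{prop}\label{prop:super}
Let $K:=n+4\Lambda L$. Then, in the viscosity sense,
\[
w_t+H\left(\frac x\ep,Dw\right)-\ep\Delta w\geq-\frac{K\ep}{\delta}\qquad\text{in }\R^n\times(0,\infty).
\]
\end{prop}

\begin{proof}
Let $\varphi\in C^2$ touch $w$ from below at $(\hat x,\hat t)$, where $\hat t>0$. Let $(p,q)$ be a minimizer in \eqref{eq:w} at this point, and put
\[
\hat y:=\frac{\hat x}{\ep},\qquad \psi(x,t):=\varphi(x,t)-\ep v_p\left(\frac x\ep\right)-\frac\delta2|p|^2.
\]
By the definition of $w$, for all $(x,t)$ near $(\hat x,\hat t)$ and all $q'\in\R^n$,
\begin{equation}\label{eq:touch}
\psi(x,t)\leq u\big(x-\delta(p+q'),t\big)+\frac\delta2|q'|^2,
\end{equation}
with equality when $(x,t,q')=(\hat x,\hat t,q)$. Below, derivatives of $\varphi$ and $\psi$ are evaluated at $(\hat x,\hat t)$, and those of $v_p$ at $\hat y$.

\medskip\noindent
\textbf{Step 1:} Take $t=\hat t$ and $q'=q+\frac{x-\hat x}{\delta}$ in \eqref{eq:touch}. The argument of $u$ then does not depend on $x$, so $\psi(x,\hat t)-\frac\delta2\left|q+\frac{x-\hat x}{\delta}\right|^2$ has a local maximum at $\hat x$. Thus
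\begin{equation}\label{eq:step1}
D\psi=q,\qquad\Delta\psi\leq\frac n\delta.
\end{equation}

\medskip\noindent
\textbf{Step 2:} Take $q'=q$ in \eqref{eq:touch}. Up to a constant, $\psi$ then touches a translate of $u$ from below. This translate solves the equation in \eqref{eq:C} and is $R$-Lipschitz in $x$. As $D\psi=q$, we get
\begin{equation}\label{eq:step2}
\psi_t+\ol H(q)\geq0,\qquad|q|\leq R.
\end{equation}

\medskip\noindent
\textbf{Step 3:} By \eqref{eq:step2}, the average $m:=\frac{p+q}2$ lies in $B_R$. The pair $(m,m)$ is therefore admissible in \eqref{eq:w}, and it has the same sum as $(p,q)$. Minimality and Lemma \ref{lem:lip} give
\[
\frac\delta4|p-q|^2=\frac\delta2\left(|p|^2+|q|^2-2|m|^2\right)\leq\ep\big(v_m(\hat y)-v_p(\hat y)\big)\leq\frac{L\ep}{2}|p-q|,
\]
that is,
\begin{equation}\label{eq:step3}
|p-q|\leq\frac{2L\ep}{\delta}.
\end{equation}

\medskip\noindent
\textbf{Step 4:} Both $p+Dv_p$ and $q+Dv_p$ lie in $B_{r+2R}$. From \eqref{eq:step1}--\eqref{eq:step3}, the cell problem \eqref{eq:cell}, and Lemma \ref{lem:lip},
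\begin{align*}
\varphi_t+H(\hat y,D\varphi)-\ep\Delta\varphi
&=\psi_t+H(\hat y,q+Dv_p)-\Delta v_p-\ep\Delta\psi\\
&\geq\ol H(p)-\ol H(q)+H(\hat y,q+Dv_p)-H(\hat y,p+Dv_p)-\frac{n\ep}\delta\\
&\geq-2\Lambda|p-q|-\frac{n\ep}\delta\geq-\frac{K\ep}\delta.\qedhere
\end{align*}
\end{proof}

\subsection{Part 2: Comparison}
By Proposition \ref{prop:super} and \eqref{eq:close}, the function
\[
w+R^2\delta+M\ep+\frac{K\ep}{\delta}\,t
\]
is a bounded Lipschitz supersolution of \eqref{eq:C-ep} on $\R^n\times[0,T]$, and it is at least $g$ at $t=0$. By (F2), it lies above $u^\ep$. Using \eqref{eq:close} again and choosing $\delta=\sqrt{\ep T}$, we obtain
\begin{equation}\label{eq:upper}
u^\ep-u\leq 2M\ep+R^2\delta+\frac{K\ep T}{\delta}=2M\ep+(R^2+K)\sqrt{\ep T}\qquad\text{on }\R^n\times[0,T].
\end{equation}

The opposite bound follows by symmetry. The Hamiltonian $\widetilde H(y,p):=-H(y,-p)$ satisfies (A1)--(A2). Its correctors are $-v_{-p}$, and its effective Hamiltonian is $-\ol H(-p)$. The solutions of \eqref{eq:C-ep} and \eqref{eq:C} for the data $(\widetilde H,-g)$ are thus $-u^\ep$ and $-u$, and \eqref{eq:upper} for these data bounds $u-u^\ep$. Theorem \ref{thm:main} is proved. \qed

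\section{Optimality of the bound}\label{sec:opt}

\subsection{Proof of Corollary \ref{cor:sharp}}
If $T\geq\ep$, then $\ep\leq\sqrt{\ep T}$ and Theorem \ref{thm:main} gives the claim. Let $T<\ep$, and define $w$ by \eqref{eq:w} with every $v_p$ replaced by $0$. Then \eqref{eq:close} holds with $M=0$. Steps 1 and 2 above are unchanged, and they give
\[
\varphi_t+H(\hat y,D\varphi)-\ep\Delta\varphi\geq H(\hat y,q)-\ol H(q)-\frac{n\ep}\delta\geq-C_0-\frac{n\ep}{\delta},
\]
where $C_0:=\max_{\T^n\times B_R}|H-\ol H|$. Take $\delta=\sqrt{\ep T}$ and note that $T\leq\sqrt{\ep T}$. By (F2),
\[
u^\ep-u\leq R^2\delta+\left(C_0+\frac{n\ep}\delta\right)T\leq(R^2+C_0+n)\sqrt{\ep T}\qquad\text{on }\R^n\times[0,T].
\]
The same symmetry as before bounds $u-u^\ep$. \qed

\subsection{A linear example}
The following is a variant of \cite[Proposition 4.1]{QSTY}. Let $n=1$, $H(y,p)=p$, and $g(x)=\min\{|x|,1\}$, so that (A1)--(A3) hold. Then
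\[
u(x,t)=g(x-t),\qquad u^\ep(x,t)=\frac1{\sqrt\pi}\int_\R e^{-z^2}g\big(x-t+2\sqrt{\ep t}\,z\big)\,dz.
\]
Whenever $4\ep T\leq1$, restricting the integral to $|z|\leq1$ gives
\[
u^\ep(T,T)-u(T,T)\geq\frac{2(1-e^{-1})}{\sqrt\pi}\sqrt{\ep T}.
\]
In this range, Corollary \ref{cor:sharp} is therefore sharp in both $\ep$ and $T$.

\appendix
\section{Proof of Lemma \ref{lem:exist}}\label{app}

This is Bernstein's classical argument (compare \cite[Chapter 1]{Tran}). We write it out because $H$ is only locally Lipschitz.

Let $\mu:=\max_{\T^n\times B_R}|H|$ and $A:=(n+1)(\mu^2+1)$. By (A2), there is $r>0$ such that, for each $|\xi|\geq r$,
\begin{equation}\label{eq:A2}
H(y,\xi)^2+(n+1)D_yH(y,\xi)\cdot\xi\geq A\qquad\text{for a.e. }y.
\end{equation}
Set $N:=\sqrt A+\max_{\T^n\times B_r}|H|$ and $G:=\max\{-N,\min\{H,N\}\}$. Then $G=H$ on $\T^n\times B_r$. Also, $G$ satisfies \eqref{eq:A2}, because $N^2\geq A$ and $D_yG(\cdot,\xi)=0$ a.e.\ on $\{|G(\cdot,\xi)|=N\}$. Integrating along lines, we find for $|\xi|\geq r$ and $s>0$ that
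\begin{equation}\label{eq:line}
G(y+s\xi,\xi)-G(y,\xi)\geq\frac1{n+1}\int_0^s\left(A-G(y+\sigma\xi,\xi)^2\right)d\sigma.
\end{equation}
This holds for a.e.\ $y$ by Fubini's theorem, and then for all $y$ by continuity.

Fix $p\in B_R$. To each $\phi\in C^1(\T^n)$, assign the periodic solution $v$ of
\[
\Delta v=G(y,p+D\phi)-\int_{\T^n}G(y,p+D\phi)\,dy,\qquad v(0)=0.
\]
By the $W^{2,n+1}$ estimate for the Laplacian, this map is continuous on $C^1(\T^n)$. Since $G$ is bounded, its range is bounded in $W^{2,n+1}(\T^n)$, hence relatively compact in $C^1(\T^n)$. Schauder's fixed point theorem gives $v$ and a constant $c$ with
\[
G(y,p+Dv)=c+\Delta v,\qquad v(0)=0.
\]
As $Dv$ is H\"older continuous, so is $\Delta v$, and thus $v\in C^2$. Then $\Delta v$ is Lipschitz, and $v\in W^{3,2}$. (See \cite{GT} for these facts about the Laplacian.) Evaluating the equation at the extrema of $v$ shows that $|c|\leq\mu$.

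Let $P:=p+Dv$ and $z:=\frac12|P|^2\in C^1\cap W^{2,2}$. Let $\ell$ be a Lipschitz constant of $G$ on $\T^n\times B_{1+\max|P|}$. Consider a point $y$ at which $|P(y)|>r$ and $\Delta v$ is differentiable, and put $\xi=P(y)$. Since $P(y+s\xi)=\xi+sDz(y)+o(s)$, we have, as $s\to0^+$,
\[
\Delta v(y+s\xi)-\Delta v(y)\geq G(y+s\xi,\xi)-G(y,\xi)-\ell s|Dz(y)|+o(s).
\]
Divide by $s$ and use \eqref{eq:line}. Writing $G$ for $G(y,P(y))$ and using $|D^2v|^2\geq\frac1n(\Delta v)^2$, we obtain, a.e.\ on $\{|P|>r\}$,
\[
\Delta z=|D^2v|^2+P\cdot D\Delta v\geq\frac{(G-c)^2}{n}+\frac{A-G^2}{n+1}-\ell|Dz|\geq1-\ell|Dz|.
\]
The last step uses $|c|\leq\mu$ and the Cauchy-Schwarz inequality $\frac{G^2}{n+1}\leq\frac{(G-c)^2}{n}+c^2$.

Suppose that $\max|P|>r$. Since $Dz$ is continuous and vanishes at a maximum point of $z$, we then have $\Delta z\geq\frac12$ a.e.\ near that point. This contradicts the mean value inequality. Hence $|P|\leq r$, and so $H(y,p+Dv)=c+\Delta v$. Finally, $v$ can be used as a test function, from above and from below, for any continuous viscosity solution of \eqref{eq:cell}. Thus $c$ is the only possible value of $\ol H(p)$, and we take $v_p:=v$. \qed

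\end{document}
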